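\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\Eucl}{Eucl}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\crit}{2^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sign-changing blow-up in all dimensions]{Sign-changing blow-up for the Yamabe equation on every manifold of positive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian manifold $(M,g)$ of dimension $n\ge3$, we look for sign-changing solutions to
$$\Delta_g\ue+h\ue=|\ue|^{\frac4{n-2}-\eps}\ue$$
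that have bounded energy and blow up as $\eps\to0^+$. For $h\equiv\frac{n-2}{4(n-1)}\Scal_g$, we show that they exist whenever the Yamabe invariant is positive. There is no restriction on the dimension or on the Weyl tensor, and no nondegeneracy assumption. They also exist for every coercive potential $h$ when $n\le5$. In high dimensions, the blow-up comes from an interaction between the Weyl tensor and a sign-changing bubble.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge3$, and $h\in C^{0,\theta}(M)$ with $\theta\in(0,1)$. We write $\Delta_g:=-\operatorname{div}_g\nabla$, $\crit:=\frac{2n}{n-2}$ and $c_n:=\frac{n-2}{4(n-1)}$. We study the equation
\begin{equation}\label{eq:crit}
\Delta_gu+hu=|u|^{\crit-2}u\quad\text{in }M,
\end{equation}
which is the Yamabe equation when $h\equiv c_n\Scal_g$, and its approximations
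\begin{equation}\label{eq:eps}
\Delta_g\ue+h\ue=|\ue|^{\crit-2-\eps}\ue\quad\text{in }M.
\end{equation}
As in Robert--V\'etois \cite{RV1}, equation \eqref{eq:crit} is called \emph{compact} if every sequence of solutions to \eqref{eq:eps} with $0\le\eps\to0$ and bounded Dirichlet energy is relatively compact in $C^2(M)$. A family $(\ue)$ \emph{blows up} if $\|\ue\|_\infty\to+\infty$. It is \emph{of type $(u_0-B)$} if $\ue-u_0+B_\eps\to0$ in the Sobolev space $H_1^2(M)$ for some bubble
$$B_\eps=\bigg(\frac{\sqrt{n(n-2)}\,\delta_\eps}{\delta_\eps^2+d_g(\cdot,x_\eps)^2}\bigg)^{\frac{n-2}2},\qquad x_\eps\in M,\quad\delta_\eps\to0.$$

Robert and V\'etois \cite{RV1} proved that the Yamabe equation is noncompact if it has a nondegenerate positive solution and either $n\le9$, or $(M,g)$ is locally conformally flat, or $n=10$ and the Weyl tensor is small. Our main result removes all of these conditions.

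\begin{theorem}[\bf all dimensions and $h\equiv c_n\Scal_g$]\label{th:main}
Let $(M,g)$ have dimension $n\ge3$ and positive Yamabe invariant, and let $h\equiv c_n\Scal_g$. For every small $\eps>0$, there is a sign-changing solution $\ue$ to \eqref{eq:eps} such that the family $(\ue)$ is bounded in $H_1^2(M)$ and blows up. Thus the Yamabe equation of $(M,g)$ is noncompact.
\end{theorem}

Theorem \ref{th:main} combines two results on general potentials. We set
$$\|u\|_h^2:=\int_M(|\nabla u|_g^2+hu^2)\,dv_g,\qquad\mu_h:=\inf_{u\in H_1^2(M)\setminus\{0\}}\frac{\|u\|_h^2}{\|u\|_{\crit}^2},$$
and we let $\mu_\star$ be the infimum of $\|\nabla u\|_2^2/\|u\|_{\crit}^2$ on $\rn$. If $\Delta_g+h$ is coercive, then $0<\mu_h\le\mu_\star$. A \emph{ground state} is a positive solution $u_0$ to \eqref{eq:crit} with $\|u_0\|_h^2=\mu_h^{n/2}$. When $\mu_h<\mu_\star$, normalized minimizing sequences converge in $H_1^2(M)$, up to subsequences, to multiples of ground states \cite{Aub,Lions}.

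\begin{theorem}[\bf possibly degenerate ground states]\label{th:dual}
Assume that $\Delta_g+h$ is coercive and that one of the following holds:
\begin{enumerate}
\item[(i)] $3\le n\le5$;
\item[(ii)] $n=6$ and $c_6\Scal_g-h<2u_0$ in $M$ for every ground state $u_0$;
\item[(iii)] $h\ge c_n\Scal_g$, and either $n\le9$ or $(M,g)$ is locally conformally flat;
\item[(iv)] $\mu_h=\mu_\star$.
\end{enumerate}
For every small $\eps>0$, there is a sign-changing solution $\ue$ to \eqref{eq:eps} such that $(\ue)$ blows up and $\|\ue\|_h^2\to\mu_h^{n/2}+\mu_\star^{n/2}$. If $\mu_h<\mu_\star$, every sequence $\eps\to0$ has a subsequence along which $(\ue)$ is of type $(u_0-B)$ for some ground state $u_0$.
\end{theorem}

For $n\ge11$, the Weyl tensor obstructs the construction of solutions of type $(u_0-B)$ in \cite{RV1}. With a bubble that changes sign, the same tensor produces blow-up.

\begin{theorem}[\bf dimensions $n\ge7$ and the Weyl tensor]\label{th:weyl}
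For each $n\ge7$ there is $\kappa_n>0$, depending only on $n$, with the following property. Assume that $\Delta_g+h$ has trivial kernel and that
\begin{equation}\label{hyp:weyl}
h(\xi_0)>c_n\Scal_g(\xi_0)-\kappa_n|\Weyl_g(\xi_0)|_g\quad\text{at some point }\xi_0\in M.
\end{equation}
For every small $\eps>0$, there is a sign-changing solution $\ue$ to \eqref{eq:eps} such that $(\ue)$ is bounded in $H_1^2(M)$, converges weakly to $0$, and blows up.
\end{theorem}

We now review earlier work. Positive solutions to the Yamabe equation are compact for $n\le24$ outside the conformal class of the round sphere (see Khuri--Marques--Schoen \cite{KMS} and its references), so the change of sign in Theorem \ref{th:main} is unavoidable. Robert--V\'etois \cite{RV2} replaced the nondegenerate solution of \cite{RV1} by a strict local minimizer, keeping the same restrictions on the dimension and the geometry. For manifolds of dimension $n\ge11$ that are not locally conformally flat, the noncompactness results for the Yamabe equation that we know of concern specially built metrics: see Premoselli--V\'etois \cite{PV2}, and Brendle \cite{Bre} and Brendle--Marques \cite{BM} for $n\ge25$. Pistoia--V\'etois \cite{PisVet} constructed sign-changing towers when $h$ exceeds $c_n\Scal_g$ somewhere.

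Nondegenerate sign-changing bubbles were found by Musso--Wei \cite{MW}, and Deng--Musso--Wei \cite{DMW} introduced them in the study of \eqref{eq:eps}. The interaction between such a bubble and the Weyl tensor was discovered by Premoselli--Robert \cite{PR}. They obtained it in a \emph{necessary} condition for blow-up and showed that it is nonzero in examples on products of spheres. We prove that it can be made positive for \emph{every} sign-changing bubble and \emph{every} nonzero Weyl tensor (Proposition \ref{pr:pairing}), and that positivity is sufficient for blow-up.

The proof of Theorem \ref{th:dual} never linearizes the equation at $u_0$. It uses a constrained dual problem and the sharp Sobolev inequalities of Hebey--Vaugon \cite{HV} and Li--Ricciardi \cite{LR}. Dual methods for nodal solutions appear in Bonheure--Moreira dos Santos--Ramos--Tavares \cite{BSRT}, and our max-min is akin to the second Yamabe invariant of Ammann--Humbert \cite{AH}. Theorem \ref{th:weyl} follows from a Lyapunov--Schmidt reduction along the lines of \cite{RV1,EPV}.

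Section \ref{sec:misc} lists consequences and open cases. Section \ref{sec:dual} treats the dual problem, and Section \ref{sec:prof} the interaction with the Weyl tensor. The reduction occupies Sections \ref{sec:fin} and \ref{sec:red}. The theorems are proved in Section \ref{sec:pf}, and Section \ref{sec:err} contains the error estimate.

\section{Miscellaneous consequences}\label{sec:misc}

\subsection{Solutions of type $(u_0-B)$}
Let $h\equiv c_n\Scal_g$, with positive Yamabe invariant. By Aubin \cite{Aub} and Schoen \cite{Sch}, $\mu_h<\mu_\star$ unless $(M,g)$ is conformal to the round sphere. Outside this case, Theorem \ref{th:dual} gives sequences of type $(u_0-B)$ whenever $n\le9$ or $g$ is locally conformally flat. An exception is necessary, since \cite[Proposition 3.1]{RV1} excludes this type on the round sphere. Unlike \cite{RV1,RV2}, we do not prescribe $u_0$.

\subsection{Potentials below the scalar curvature}
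V\'etois \cite{Vet} proved compactness when $n\ge7$, $h<c_n\Scal_g$ and $g$ is locally conformally flat; see also \cite{PV1}. The last assumption cannot be dropped on any manifold. Indeed, if $n\ge7$ and $\Weyl_g\not\equiv0$, Theorem \ref{th:weyl} applies to $h=c_n\Scal_g-\tau$ for all small constants $\tau>0$.

\subsection{Remaining cases}
By Theorem \ref{th:dual}, every coercive potential gives a noncompact equation when $n\le5$. By \cite{Vet}, this is false when $n\ge7$. We do not settle it for $n=6$. We also do not know whether $\kappa_n$ can be taken arbitrarily large. Neither question affects Theorem \ref{th:main}.

\section{The degenerate case and the dual problem}\label{sec:dual}

In this section the assumptions of Theorem \ref{th:dual} are in force. Here and below, $q:=\crit-\eps$, $r_0:=\frac{2n}{n+2}$ and $u^\pm:=\max(\pm u,0)$.

\begin{proposition}\label{pr:dual}
For small $\eps>0$, equation \eqref{eq:eps} has a sign-changing solution $\ue$ such that $\|\ue\|_h^2\to\mu_h^{n/2}+\mu_\star^{n/2}$ and $\|\ue^-\|_1\to0$.
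\end{proposition}

Let $G:=(\Delta_g+h)^{-1}$. Its kernel $G(x,y)$ is continuous off the diagonal and lies between two positive multiples of $d_g(x,y)^{2-n}$. For nonnegative $f_1,f_2\in L^{r_0}(M)$, we put $a_{ij}:=\int_Mf_i\,Gf_j\,dv_g$. Since $a_{ii}=\|Gf_i\|_h^2\le\|f_i\|_{r_0}\|Gf_i\|_{\crit}$, we have
\begin{equation}\label{eq:aij}
a_{ii}\le\mu_h^{-1}\|f_i\|_{r_0}^2,\qquad a_{12}\ge C^{-1}\|f_1\|_1\|f_2\|_1 .
\end{equation}
For $r\in(1,2)$, we define
$$Q_r(f_1,f_2):=\min\big\{a_{11}s_1^2+a_{22}s_2^2-2a_{12}s_1s_2:\ s_1,s_2\ge0,\ s_1^r+s_2^r=1\big\}.$$
This is symmetric in $(f_1,f_2)$ and continuous in $(r,a_{11},a_{22},a_{12})$. When these four numbers equal $(r_0,\mu_h^{-1},\mu_\star^{-1},0)$, H\"older's inequality shows that the minimum is
$$Q_\star:=(\mu_h^{n/2}+\mu_\star^{n/2})^{-2/n},$$
and that it is attained at $\bar s_1:=(Q_\star\mu_h)^{\frac{n+2}4}$, $\bar s_2:=(Q_\star\mu_\star)^{\frac{n+2}4}$.

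We use the following inequalities, valid for all $u\in H_1^2(M)$ with $C=C(M,g)$:
\begin{align}
\mu_\star\|u\|_{\crit}^2&\le\|\nabla u\|_2^2+C\|u\|_2^2,\label{eq:HV}\\
\mu_\star\|u\|_{\crit}^2&\le\int_M(|\nabla u|_g^2+c_n\Scal_gu^2)\,dv_g+C\|u\|_m^2.\label{eq:LR}
\end{align}
The first holds for $n\ge3$ \cite{HV}. The second holds with $m=r_0$ if $n\ge6$, and with $m=1$ if $g$ is locally conformally flat \cite{LR}. We omit the indices of sequences.

\begin{lemma}\label{lem:sob}
Consider a sequence $f\ge0$ with $\|f\|_{r_0}\le1$ and $\|f\|_1\to0$. Let $a:=\int_MfGf\,dv_g$ and $\psi:=(c_n\Scal_g-h)^+$. Then
$$a-\mu_\star^{-1}\le\begin{cases}o(1)&\text{in all cases},\\ o(\|f\|_1)&\text{in cases (i) and (iii)},\\ \mu_\star^{-2}\int_M\psi f\,dv_g+o(\|f\|_1)&\text{if }n=6.\end{cases}$$
\end{lemma}

\begin{proof}
The function $w:=Gf\ge0$ is bounded in $L^{\crit}$. The bound on the kernel gives the weak-type estimate $\|w\|_{\crit/2,\infty}\le C\|f\|_1$. For $\crit/2<m<\crit$, we have the interpolation inequality
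\begin{equation}\label{eq:interp}
\|v\|_m\le C\|v\|_{\crit/2,\infty}^{\crit/m-1}\,\|v\|_{\crit}^{2-\crit/m}.
\end{equation}
Together with H\"older's inequality, it gives $\|w\|_2\to0$ and
$$\|w\|_m^2=o(\|f\|_1)\quad\text{for }1\le m<\frac{4n}{3(n-2)}.$$
This range contains $m=2$ if $n\le5$, $m=r_0$ if $n\le9$, and $m=1$ always.

Recall that $a=\|w\|_h^2\le\|f\|_{r_0}\|w\|_{\crit}$. If $\mu_\star\|w\|_{\crit}^2\le a+R$ with $R\ge0$, then $\mu_\star a^2\le a+R$, and so $a\le\mu_\star^{-1}+R$. The first two estimates now follow from \eqref{eq:HV} and \eqref{eq:LR}. For $n=6$, we get
$$a\le\mu_\star^{-1}+\int_M\psi w^2dv_g+o(\|f\|_1).$$
We may assume that $a\ge\mu_\star^{-1}$. Then $\mu_\star a$, $\mu_\star\|w\|_3$ and $\|f\|_{3/2}$ all tend to $1$. Since
$$\|\mu_\star w+f^{1/2}\|_3\ge\int_Mf\,(\mu_\star w+f^{1/2})\,dv_g\to2,$$
the uniform convexity of $L^3$ gives $\|\mu_\star w-f^{1/2}\|_3\to0$. Fix $\tau>0$ and let $E:=\{\mu_\star w>(1+\tau)f^{1/2}\}$. Then $\|w\mathbf 1_E\|_3\to0$, and \eqref{eq:interp} gives $\int_Ew^2dv_g=o(\|f\|_1)$. Outside $E$, we have $w^2\le(1+\tau)^2\mu_\star^{-2}f$. Since $\tau$ is arbitrary, the third estimate follows.
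\end{proof}

The next lemma takes the place of nondegeneracy.

\begin{lemma}\label{lem:barrier}
There is $\eta>0$ such that $Q_{r_0}(f_1,f_2)\le Q_\star-\eta a_{12}$ whenever $f_i\ge0$, $\|f_i\|_{r_0}\le1$ and $a_{12}\le2\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs with $a_{12}\to0$ and $Q_{r_0}\ge Q_\star-o(a_{12})$. Neither function vanishes identically, as $Q_{r_0}>0$, so $a_{12}>0$. By symmetry and \eqref{eq:aij}, we may assume that $\|f_2\|_1\to0$. Testing with $(\bar s_1,\bar s_2)$ gives
\begin{equation}\label{eq:key}
\bar s_1^2(\mu_h^{-1}-a_{11})+(2\bar s_1\bar s_2-o(1))\,a_{12}\le\bar s_2^2(a_{22}-\mu_\star^{-1}).
\end{equation}
The first term on the left is nonnegative and the second is positive. If $\mu_h=\mu_\star$, the right side is nonpositive, a contradiction.

Let $\mu_h<\mu_\star$. By \eqref{eq:key} and Lemma \ref{lem:sob}, $a_{11}\to\mu_h^{-1}>\mu_\star^{-1}$. By the same lemma, $\|f_1\|_1$ stays away from $0$, so $a_{12}\ge C^{-1}\|f_2\|_1$. In cases (i) and (iii), the right side of \eqref{eq:key} is at most $o(\|f_2\|_1)$, a contradiction.

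In case (ii), we note that $\|Gf_1\|_h^2/\|Gf_1\|_3^2\le a_{11}^{-1}\to\mu_h$. Along a subsequence, $Gf_1\to\mu_h^{-2}u_0$ in $H_1^2(M)$ for some ground state $u_0$. Hence $f_1\rightharpoonup\mu_h^{-2}u_0^2$ in $L^{3/2}$. Bound the kernel from below by the continuous kernel $\min(G,R)$, pass to the limit, and let $R\to\infty$. This gives $Gf_1\ge\mu_h^{-2}u_0-o(1)$ uniformly on $M$. Since $\bar s_1\mu_h^{-2}=\bar s_2\mu_\star^{-2}$, inequality \eqref{eq:key} and Lemma \ref{lem:sob} yield
$$\int_M(2u_0-\psi)f_2\,dv_g\le o(\|f_2\|_1).$$
This contradicts $\min_M(2u_0-\psi)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dual}]
Let $r:=q/(q-1)\in(r_0,2)$ and $\mathcal C:=\{f\ge0:\|f\|_r\le1\}$. Set
$$\lambda:=\max\{Q_r(f_1,f_2):\ f_1,f_2\in\mathcal C,\ a_{12}\le\eta\}.$$
The maximum is attained, because $\mathcal C$ is weakly compact and $G:L^r\to L^q$ is compact.

\smallskip\noindent\emph{Step 1: The constraint on $a_{12}$ is inactive.}
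If $v\ge0$ is Lipschitz and $\|v\|_{\crit}=1$, then $f:=v^{\crit-1}$ satisfies $\|f\|_{r_0}=1$ and $1=\int fv\le\|Gf\|_h\|v\|_h$. Thus $\int fGf\ge\|v\|_h^{-2}$. We build $f_1$ in this way from an almost minimizer for $\mu_h$, and then $f_2$ from a very concentrated normalized bubble. Up to arbitrarily small errors, $a_{11}\ge\mu_h^{-1}$ and $a_{22}\ge\mu_\star^{-1}$, while $a_{12}\le\|Gf_1\|_\infty\|f_2\|_1$ is arbitrarily small. Normalizing these fixed functions in $L^r$ gives $\liminf_{\eps\to0}\lambda\ge Q_\star$.

Now let $(f_1,f_2)$ be a maximizer, ordered so that $\|f_2\|_1\le\|f_1\|_1$. H\"older's inequality gives $\|f_i\|_{r_0}\le1+o(1)$. After dividing by this factor, Lemma \ref{lem:barrier} gives $\lambda\le Q_\star-\eta a_{12}+o(1)$. Therefore
\begin{equation}\label{eq:lim}
\lambda\to Q_\star,\qquad a_{12}\to0,\qquad\|f_2\|_1\to0.
\end{equation}

\smallskip\noindent\emph{Step 2: The Euler equation.}
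We have $a_{11},a_{22}\ge\lambda>0$. In the variable $\sigma=s_1^r\in[0,1]$, the function minimized in $Q_r$ is
$$a_{11}\sigma^{2/r}+a_{22}(1-\sigma)^{2/r}-2a_{12}\big(\sigma(1-\sigma)\big)^{1/r}.$$
It is strictly convex, decreasing near $0$ and increasing near $1$. So the minimum point $(s_1,s_2)$ is unique, and $s_1,s_2>0$. With $w:=G(s_1f_1-s_2f_2)$, the Lagrange rule reads
\begin{equation}\label{eq:lag}
\int_Mwf_1\,dv_g=\lambda s_1^{r-1},\qquad-\int_Mwf_2\,dv_g=\lambda s_2^{r-1}.
\end{equation}
For $f\in\mathcal C$ and small $\tau>0$, the pair $(f_1+\tau(f-f_1),f_2)$ is admissible by Step 1. Its minimum point tends to $(s_1,s_2)$ as $\tau\to0$, by uniqueness. Using that point as a competitor for $Q_r(f_1,f_2)$, we obtain
$$0\ge Q_r(f_1+\tau(f-f_1),f_2)-Q_r(f_1,f_2)\ge2\tau s_1\int_Mw(f-f_1)\,dv_g+o(\tau).$$
Hence $f_1$ maximizes $\int wf$ over $\mathcal C$. Likewise, $f_2$ maximizes $-\int wf$. Both maxima are positive by \eqref{eq:lag}, so $w$ changes sign, $\|w^+\|_q=\lambda s_1^{r-1}$ and $\|w^-\|_q=\lambda s_2^{r-1}$. The equality case in H\"older's inequality gives
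$$f_1=(w^+/\|w^+\|_q)^{q-1},\qquad f_2=(w^-/\|w^-\|_q)^{q-1}.$$
Since $(r-1)(q-1)=1$, it follows that $\Delta_gw+hw=\lambda^{1-q}|w|^{q-2}w$ and $\|w\|_q=\lambda$. Thus $\ue:=\lambda^{-\frac{q-1}{q-2}}w$ solves \eqref{eq:eps}, and it lies in $C^{2,\theta}(M)$ by elliptic regularity. Finally,
$$\|\ue\|_h^2=\|\ue\|_q^q=\lambda^{-\frac q{q-2}},\qquad\int_M(\ue^-)^{q-1}dv_g=\|\ue^-\|_q^{q-1}\|f_2\|_1,$$
and \eqref{eq:lim} concludes the proof.
\end{proof}

\section{Sign-changing profiles and the Weyl tensor}\label{sec:prof}

In this section $n\ge7$. Let $D_1^2(\rn)$ be the completion of $C_c^\infty(\rn)$ for the norm $\|\nabla\cdot\|_2$. A \emph{profile} is a nonzero solution $V\in D_1^2(\rn)$ to $\Delta_{\Eucl}V=|V|^{\crit-2}V$. We set
$$\cK(V):=\{Z\in D_1^2(\rn):\ \Delta_{\Eucl}Z=(\crit-1)|V|^{\crit-2}Z\}.$$
Stereographic projection, with the usual conformal weight, identifies $D_1^2(\rn)$ with $H_1^2(\mathbb S^n)$. Let $\mathcal X$ be the space that corresponds to $C^2(\mathbb S^n)$. By elliptic regularity on the sphere, $\mathcal X$ contains $V$ and the finite-dimensional space $\cK(V)$, and $V$ is of class $C^3$. Every $v\in\mathcal X$ satisfies
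\begin{equation}\label{eq:decay}
|\nabla^jv(x)|\le C\|v\|_{\mathcal X}(1+|x|)^{2-n-j},\qquad j=0,1,2.
\end{equation}
The M\"obius group acts on profiles. Following Duyckaerts--Kenig--Merle \cite{DKM}, $V$ is \emph{nondegenerate} if $\cK(V)$ is the tangent space at $V$ to its orbit. Being nondegenerate and changing sign are both M\"obius invariant properties.

An \emph{algebraic Weyl tensor} is a trace-free tensor $\cW$ on $\rn$ with the symmetries of a curvature tensor. We sum over repeated indices and define
$$\cP(\cW,v):=\int_{\rn}\cW_{ikjl}\,x_kx_l\,\partial_iv\,\partial_jv\,dx\qquad(v\in\mathcal X).$$
Up to a positive factor, this is the quantity $\Weyl_g\otimes B$ of \cite{PR}.

\begin{proposition}\label{pr:pairing}
Let $V$ be a sign-changing profile and $\cW\ne0$ an algebraic Weyl tensor. Then $\cP(\cW,v)>0$ for some M\"obius image $v$ of $V$.
\end{proposition}

\begin{proof}
Suppose that $\cP(\cW,v)\le0$ on the whole orbit. Rotating $v$ amounts to rotating $\cW$, so $\cP(R\cdot\cW,v)\le0$ for all $R\in O(n)$. The average of $R\cdot\cW$ over $O(n)$ is trace-free and has constant sectional curvature, so it is zero. Hence $\cP(R\cdot\cW,v)=0$ for all $R$ and all $v$ in the orbit.

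\smallskip\noindent\emph{Step 1: Kelvin and Fourier transforms.}
Let $P^R_{ij}(x):=(R\cdot\cW)_{ikjl}x_kx_l$. This matrix is symmetric and trace-free, its entries are harmonic polynomials, and $P^R(x)x=0$. Given $p\in\rn$, take $v(x)=|x|^{2-n}V(p+x/|x|^2)$. Up to a multiple of $x$, the gradient of $v$ is $|x|^{-n}\nabla V(p+x/|x|^2)$. With $E_{ij}:=\partial_iV\partial_jV\in L^1(\rn)$, the substitution $y=x/|x|^2$ gives
$$0=\cP(R\cdot\cW,v)=\int_{\rn}|y|^{-4}P^R_{ij}(y)\,E_{ij}(p+y)\,dy\quad\text{for all }p\in\rn.$$
The Fourier transform of the even function $|y|^{-4}P^R_{ij}(y)$ is $c\,|\zeta|^{-n}P^R_{ij}(\zeta)$, where $c\neq0$ depends only on $n$ \cite[Chapter IV, Theorem 4.1]{SW}. Both functions lie in $L^1+L^\infty$, so the convolution theorem applies. We obtain
\begin{equation}\label{eq:four}
P^R_{ij}(\zeta)\widehat E_{ij}(\zeta)=0\quad\text{for all }\zeta\in\rn,\ R\in O(n).
\end{equation}

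\smallskip\noindent\emph{Step 2: The stress tensor vanishes.}
Consider the integrable symmetric tensor
$$S_{ij}:=\Big[E_{ij}-\Big(\frac{|\nabla V|^2}2-\frac{|V|^{\crit}}{\crit}\Big)\delta_{ij}\Big]-c_n\Big[\partial_{ij}(V^2)+\Delta_{\Eucl}(V^2)\,\delta_{ij}\Big].$$
This is the tensor behind Obata's argument \cite{Oba}. The first bracket is divergence-free by the equation for $V$, and the second is identically so. Since $\Delta_{\Eucl}(V^2)=2(|V|^{\crit}-|\nabla V|^2)$, the trace of $S$ is zero.

For $\zeta\ne0$, let $\mathcal S_\zeta$ be the space of trace-free symmetric matrices that annihilate $\zeta$. It contains the real and imaginary parts of $\widehat S(\zeta)$. The difference $\widehat S_{ij}-\widehat E_{ij}$ is a combination of $\delta_{ij}$ and $\zeta_i\zeta_j$. So \eqref{eq:four} shows that $\widehat S(\zeta)$ is orthogonal to all the matrices $P^R(\zeta)$.

These matrices span a subspace of $\mathcal S_\zeta$ that is invariant under $O(\zeta^\perp)$. The subspace is nonzero, since otherwise all sectional curvatures of $\cW$ would vanish. As $O(n-1)$ acts irreducibly on trace-free symmetric matrices, the subspace is $\mathcal S_\zeta$. Hence $S\equiv0$.

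\smallskip\noindent\emph{Step 3: Conclusion.}
The identity $S\equiv0$ says that $n\,\partial_iV\partial_jV-(n-2)V\partial_{ij}V$ is a multiple of $\delta_{ij}$ at each point. On $\{V\ne0\}$, the same is then true of the Hessian of $|V|^{-2/(n-2)}$. Therefore this function is a polynomial of degree at most two on each component of $\{V\ne0\}$. Since $V$ changes sign, such a component has a boundary point in $\rn$. The polynomial would tend to $+\infty$ there, which is impossible.
\end{proof}

\begin{proposition}\label{pr:kappa}
There is $\kappa_n>0$ such that, for every algebraic Weyl tensor $\cW$, some nondegenerate sign-changing profile $V$ satisfies
$$\cP(\cW,V)\ge3\kappa_n|\cW|\int_{\rn}V^2dx.$$
\end{proposition}

\begin{proof}
Let $\gamma(x):=\sum_{j\ge1}j^{-n}(1-\cos jx)$. By the main theorem of Musso--Wei \cite{MW}, the sign-changing profiles of del Pino--Musso--Pacard--Pistoia \cite{DMPP} with sufficiently many peaks are nondegenerate, provided that
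$$\gamma\gamma''<\tfrac{n-2}{n-1}(\gamma')^2\quad\text{on }(0,\pi).$$
We check this for $n\ge7$. Let $\sigma:=\sum_{j\ge2}j^{2-n}<0.04$. On $(0,\pi)$ we have $1-\cos jx\le j^2(1-\cos x)$ and $|\sin jx|\le j\sin x$. Hence
$$\gamma\le(1+\sigma)(1-\cos x),\qquad\gamma'\ge(1-\sigma)\sin x>0,\qquad\gamma''\le\cos x+\sigma.$$
Wherever $\gamma''>0$, we get
$$\frac{\gamma\gamma''}{(\gamma')^2}\le\frac{1+\sigma}{(1-\sigma)^2}\cdot\frac{\cos x+\sigma}{1+\cos x}\le\frac{(1+\sigma)^2}{2(1-\sigma)^2}<\frac35<\frac{n-2}{n-1}.$$
So a nondegenerate sign-changing profile exists. (Liu--Sun \cite[Theorem 1.2]{LS} give other ones for all $n\ge4$.)

This settles the case $\cW=0$. By Proposition \ref{pr:pairing}, the open sets $\{\cW:\cP(\cW,V)>3\kappa\int V^2\}$, with $\kappa>0$ and $V$ nondegenerate and sign-changing, cover the sphere $\{|\cW|=1\}$. We take for $\kappa_n$ the least $\kappa$ in a finite subcover.
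\end{proof}

\section{Finite dimensional reduction}\label{sec:fin}

In Sections \ref{sec:fin}, \ref{sec:red} and \ref{sec:err}, we assume that $n\ge7$, that $\Delta_g+h$ has trivial kernel, and that $V$ is a nondegenerate profile. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the standard scalar product and norm of $H_1^2(M)$. The solutions to \eqref{eq:eps} are the critical points of
$$J_\eps(u):=\frac12\int_M(|\nabla u|_g^2+hu^2)\,dv_g-\frac1q\int_M|u|^q\,dv_g.$$
We denote its gradient and Hessian by $J'_\eps$ and $J''_\eps$. Since $0<q-2<1$,
\begin{equation}\label{eq:holder}
\|J_\eps''(u+\phi)-J_\eps''(u)\|\le C\|\phi\|^{q-2}.
\end{equation}

We choose functions $\Lambda_\xi>0$, smooth in $(\xi,x)\in M\times M$, such that $\Lambda_\xi(\xi)=1$ and the Ricci tensor of $g_\xi:=\Lambda_\xi^{4/(n-2)}g$ vanishes at $\xi$ (see Lee--Parker \cite{LP}). For instance, one may take $g_\xi=e^{A_\xi(y,y)}g$ near $\xi$, where $A_\xi$ is the Schouten tensor and $y$ denotes normal coordinates.

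Let $\mathcal F$ be the orthonormal frame bundle of $(M,g)$. A frame $\omega$ at $\xi$ gives a chart $\varphi_\omega(y):=\exp^{g_\xi}_\xi(y_i\omega_i)$ on a ball $B_\rho\subset\rn$, with $\rho$ small and independent of $\omega$. We fix $\chi\in C_c^\infty(B_\rho)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $k\in O(n+1)$ and $v\in\mathcal X$, we let $v_k\in\mathcal X$ be the function obtained by composing with $k$ on the sphere.

Our parameters are $z=(\omega,k)$ in the closed manifold $N:=\mathcal F\times O(n+1)$, and $t$ in a fixed bounded open interval $I$. All estimates are uniform on $I\times N$ as $\eps\to0$. We set
$$\delta:=e^t\sqrt\eps,\qquad\nu:=\frac4{q-2}-(n-2)=\frac{(n-2)^2}4\,\eps+O(\eps^2),$$
so that $\delta^\nu\to1$. We transplant functions from $\rn$ to $M$ by
$$(Tv)(\varphi_\omega(y)):=\Lambda_\xi(\varphi_\omega(y))\,\chi(y)\,\delta^{-\frac2{q-2}}\,v(y/\delta),$$
extended by zero. Conversely, for $\phi\in H_1^2(M)$ and $|x|<\rho/\delta$, we put
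$$\widetilde\phi(x):=\delta^{\frac2{q-2}}(\phi/\Lambda_\xi)(\varphi_\omega(\delta x)).$$
Then $\|\nabla\widetilde\phi\|_2+\|\widetilde\phi\|_{\crit}\le C\|\phi\|$.

Write $\bar v:=\chi(\delta\,\cdot)v$. The conformal covariance of $\Delta_g+c_n\Scal_g$ gives
\begin{equation}\label{eq:resc}
\delta^\nu J_\eps(Tv)=\int_{\rn}\Big(\frac12\alpha^{ij}(\delta x)\partial_i\bar v\,\partial_j\bar v+\frac{\delta^2}2\beta(\delta x)\bar v^2-\frac1qm(\delta x)|\bar v|^q\Big)dx.
\end{equation}
Here, in the chart $\varphi_\omega$, we have $\alpha^{ij}=g_\xi^{ij}|g_\xi|^{1/2}$, $m=\Lambda_\xi^{-\eps}|g_\xi|^{1/2}$ and
$$\beta=\big(c_n\Scal_{g_\xi}+(h-c_n\Scal_g)\Lambda_\xi^{2-\crit}\big)|g_\xi|^{1/2}.$$
The curvature tensor of $g_\xi$ at $\xi$ is $\Weyl_g(\xi)$. Let $\cW^\omega$ be its expression in the frame $\omega$, with the convention that $\cW^\omega_{1212}$ is a sectional curvature. Cartan's expansion gives
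\begin{equation}\label{eq:coef}
\begin{gathered}
\alpha^{ij}(y)=\delta_{ij}+\tfrac13\cW^\omega_{ikjl}y_ky_l+O(|y|^3),\qquad|\nabla\alpha^{ij}(y)|=O(|y|),\\
\beta(y)=(h-c_n\Scal_g)(\xi)+O(|y|^\theta),\qquad m(y)=1+O(|y|^3+\eps|y|).
\end{gathered}
\end{equation}

Let $(Z^j)$ be a basis of $\cK(V)$ that is orthonormal in $D_1^2(\rn)$. Then $(Z^j_k)$ is an orthonormal basis of $\cK(V_k)$. We define
$$U:=TV_k,\qquad Y_j:=TZ^j_k,\qquad K:=\operatorname{span}(Y_j),$$
and we note that $\langle Y_i,Y_j\rangle=\delta_{ij}+o(1)$. Let $\Pi^\perp$ be the orthogonal projection onto $K^\perp$.

\begin{proposition}\label{pr:LS}
For small $\eps$, there is a $C^1$ map $(t,z)\mapsto(\phi,(\lambda_j))$ on $I\times N$ such that
$$\phi\in K^\perp,\qquad J'_\eps(U+\phi)=\sum_j\lambda_jY_j,\qquad\|\phi\|+\sum_j|\lambda_j|=O(\eps).$$
\end{proposition}

\begin{lemma}\label{lem:inv}
For small $\eps$, the operator $\Pi^\perp J''_\eps(U):K^\perp\to K^\perp$ has a uniformly bounded inverse.
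\end{lemma}

\begin{proof}
This operator is a compact perturbation of the identity. So it suffices to exclude a sequence $\eps\to0$, with parameters $(t,z)$ and functions $\phi\in K^\perp$, such that $\|\phi\|=1$ and $\Pi^\perp J''_\eps(U)\phi\to0$. We may assume that $k\to k_0$. By Lemma \ref{lem:err}, $\langle J''_\eps(U)\phi,Y_j\rangle=\langle\phi,J''_\eps(U)Y_j\rangle\to0$. Hence $J''_\eps(U)\phi\to0$.

Since $U\to0$ in $L^2$, we have $|U|^{q-2}\to0$ in $L^{r_0}$. Testing against smooth functions shows that every weak limit of $\phi$ lies in the kernel of $\Delta_g+h$. Thus $\phi\to0$ in $L^2(M)$.

Along a subsequence, $\widetilde\phi$ converges weakly in $H^2_{1,\mathrm{loc}}(\rn)$ to some $Z\in D_1^2(\rn)$. Testing against $Tv$ with $v\in C_c^\infty(\rn)$ gives $Z\in\cK(V_{k_0})$. Passing to the limit in $\langle\phi,Y_j\rangle=0$ shows that $Z$ is orthogonal to $\cK(V_{k_0})$. So $Z=0$. As $|V_k|^{q-2}\le C(1+|x|)^{-3}\in L^{n/2}(\rn)$, we get
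$$\int_M|U|^{q-2}\phi^2dv_g\le C\int_{B_{\rho/\delta}}(1+|x|)^{-3}\widetilde\phi^{\,2}dx\to0.$$
Now $\langle J''_\eps(U)\phi,\phi\rangle\to0$ gives $\|\nabla\phi\|_2\to0$, which contradicts $\|\phi\|=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:LS}]
For $\phi\in K^\perp$, the equation $\Pi^\perp J'_\eps(U+\phi)=0$ reads
$$\phi=-\big(\Pi^\perp J''_\eps(U)\big)^{-1}\Pi^\perp\big(J'_\eps(U+\phi)-J''_\eps(U)\phi\big).$$
By \eqref{eq:holder} and Lemma \ref{lem:inv}, the right side is $\frac12$-Lipschitz on a ball of fixed small radius. By Lemma \ref{lem:err}, its value at $0$ is $O(\eps)$. So it has a unique fixed point in that ball, and $\|\phi\|=O(\eps)$. It follows that $J'_\eps(U+\phi)=O(\eps)$, whence $\lambda_j=O(\eps)$.

The functions $U$ and $Y_j$ are $C^1$ maps from $I\times N$ to $H_1^2(M)$. The implicit function theorem, applied to the system $J'_\eps(U+\phi)=\sum\lambda_jY_j$, $\langle\phi,Y_j\rangle=0$, gives the $C^1$ dependence.
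\end{proof}

\section{The reduced problem}\label{sec:red}

For $v\in\mathcal X$ and a frame $\omega$ at $\xi$, we define
\begin{align*}
E_0(v)&:=\int_{\rn}\Big(\frac{|\nabla v|^2}2-\frac{|v|^{\crit}}{\crit}\Big)dx,\qquad E_1(v):=\frac1{\crit}\int_{\rn}|v|^{\crit}\Big(\ln|v|-\frac1{\crit}\Big)dx,\\
E_2(v)&:=\frac16\cP(\cW^\omega,v)+\frac12(h-c_n\Scal_g)(\xi)\int_{\rn}v^2dx.
\end{align*}
The functions $\Psi(z):=E_1(V_k)$ and $\Phi(z):=E_2(V_k)$ are continuous on $N$. We set
$$A:=\frac{(n-2)^2}4E_0(V)=\frac{(n-2)^2}{4n}\int_{\rn}|V|^{\crit}dx>0,$$
$$F_\eps(t,z):=\frac{\eps^{\nu/2}J_\eps(U+\phi)-E_0(V)}\eps,\qquad\cG(t,z):=e^{2t}\Phi(z)-At+\Psi(z).$$

\begin{proposition}\label{pr:red}
As $\eps\to0$, we have $F_\eps\to\cG$ and $\partial_tF_\eps\to\partial_t\cG$ uniformly on $I\times N$. For small $\eps$, if $(t,z)$ is a critical point of $F_\eps$, then $U+\phi$ solves \eqref{eq:eps}.
\end{proposition}

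\begin{proof}
\emph{Step 1: Expansion of $F_\eps$.}
For $v,w$ in a bounded subset of $\mathcal X$, formula \eqref{eq:resc} and its derivative in $v$ give
\begin{align}
\delta^\nu J_\eps(Tv)&=(E_0+\eps E_1+\delta^2E_2)(v)+o(\eps),\label{eq:exp0}\\
\delta^\nu\langle J'_\eps(Tv),Tw\rangle&=(E_0+\eps E_1+\delta^2E_2)'(v)\,w+o(\eps).\label{eq:exp1}
\end{align}
Indeed, by \eqref{eq:decay}, the region where $\chi(\delta x)\ne1$ contributes $O(\delta^{n-2})$. The remainders in \eqref{eq:coef} contribute $O(\delta^{2+\theta}+\eps\delta)$. Taylor's formula in the exponent $q$ leaves an error $O(\eps^2)$.

By Proposition \ref{pr:LS} and Lemma \ref{lem:err}, $J_\eps(U+\phi)=J_\eps(U)+O(\eps^2)$. Since $\eps^{\nu/2}=\delta^\nu e^{-\nu t}$ and $E_0(V_k)=E_0(V)$, expansion \eqref{eq:exp0} gives $F_\eps\to\cG$.

\smallskip\noindent\emph{Step 2: Expansion of $\partial_tF_\eps$.}
Let $Dv:=\frac{n-2}2v+x\cdot\nabla v$. Then $DV_k\in\cK(V_k)$ and
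$$\partial_tU=-T\big(DV_k+\tfrac\nu2V_k\big).$$
Replacing $V_k$ by $\tau^{\frac{n-2}2}V_k(\tau\,\cdot)$ adds $A\ln\tau$ to $E_1$ and multiplies $E_2$ by $\tau^{-2}$. Hence $E_1'(V_k)DV_k=A$ and $E_2'(V_k)DV_k=-2\Phi$. Since $E_0'(V_k)=0$, expansion \eqref{eq:exp1} gives
$$\langle J'_\eps(U),\partial_tU\rangle=\eps\,(2e^{2t}\Phi-A)+o(\eps).$$
By \eqref{eq:holder} and Lemma \ref{lem:err},
$$\langle J'_\eps(U+\phi)-J'_\eps(U),\partial_tU\rangle=\langle\phi,J''_\eps(U)\partial_tU\rangle+O(\|\phi\|^{q-1})=o(\eps).$$
Differentiating $\langle Y_j,\phi\rangle=0$ and using $\|\partial_tY_j\|=O(1)$, we also get
$$\langle J'_\eps(U+\phi),\partial_t\phi\rangle=-\sum_j\lambda_j\langle\partial_tY_j,\phi\rangle=O(\eps^2).$$
The sum of these three estimates gives $\partial_tF_\eps\to\partial_t\cG$.

\smallskip\noindent\emph{Step 3: Critical points.}
Let $H_i$ be the horizontal vector field on $\mathcal F$ that projects to $\omega_i$. At a fixed point of $M$, the coordinates $y=\varphi_\omega^{-1}(\cdot)$ depend smoothly on $\omega$, and $H_iy_j=-\delta_{ij}+O(|y|)$. By \eqref{eq:decay}, it follows that $\delta H_i(Tv)=-T(\partial_iv)+O(\delta)$ in $H_1^2(M)$ for $v$ bounded in $\mathcal X$.

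Let $X$ range over $\partial_t$, the fields $\delta H_i$, and a basis of left-invariant fields on $O(n+1)$. Then
$$XU=T\zeta_X+o(1),\qquad XY_j=O(1)\quad\text{in }H_1^2(M),$$
where $\zeta_X$ is $-DV_k$, $-\partial_iV_k$ and $X(V_k)$ respectively. Dilations, translations and $\mathfrak{so}(n+1)$ span the Lie algebra of the M\"obius group. By nondegeneracy, the $\zeta_X$ span $\cK(V_k)$. By compactness of $O(n+1)$,
$$\max_X\Big|\int_{\rn}\nabla Z\cdot\nabla\zeta_X\,dx\Big|\ge C^{-1}\|\nabla Z\|_2\quad\text{for all }k\text{ and all }Z\in\cK(V_k).$$
Take $Z:=\sum\lambda_jZ^j_k$. At a critical point of $F_\eps$, we have for each $X$
$$0=\sum_j\lambda_j\big(\langle Y_j,XU\rangle-\langle XY_j,\phi\rangle\big)=\int_{\rn}\nabla Z\cdot\nabla\zeta_X\,dx+o(\|\nabla Z\|_2).$$
Thus $Z=0$ for small $\eps$, that is, $J'_\eps(U+\phi)=0$.
\end{proof}

For the Yamabe equation, $\Phi$ has mean zero over the frames at each point. So minimizing $\cG$ as in \cite{RV1} is not possible, and we look for a saddle point.

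\begin{lemma}\label{lem:mp}
If $\max_N\Phi>0$, then $I$ can be chosen so that $F_\eps$ has a critical point in $I\times N$ for all small $\eps$.
\end{lemma}

\begin{proof}
The closed set $\Sigma:=\{\partial_t\cG=0\}=\{2e^{2t}\Phi=A\}\subset\rr\times N$ is nonempty. On $\Sigma$, the variable $t$ is bounded below and $\cG=\frac A2-At+\Psi$. So $\cG|_\Sigma$ attains its maximum $c$ at some point $(t_0,z_0)$. The function $\cG(\cdot,z_0)$ is strictly convex, with minimum $c$ at $t_0$. We fix $L>|t_0|$ with $AL>\frac A2+\|\Psi\|_\infty+|c|$, and we take $I:=(-L-1,L+1)$.

Choose smooth functions $\Phi_\eps\le\Phi$ and $\Psi_\eps$ that converge uniformly to $\Phi$ and $\Psi$. Choose also $\vartheta\in C_c^\infty(I,[0,1])$ equal to $1$ on $[-L,L]$. Define a $C^1$ function on $\rr\times N$ by
$$\widetilde F_\eps:=\vartheta F_\eps+(1-\vartheta)(e^{2t}\Phi_\eps-At+\Psi_\eps).$$
By Proposition \ref{pr:red}, uniformly on $\rr\times N$,
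\begin{equation}\label{eq:PS}
\widetilde F_\eps\le\cG+o(1),\qquad\widetilde F_\eps-\tfrac12\partial_t\widetilde F_\eps=\tfrac A2-At+\Psi+o(1).
\end{equation}
The second relation bounds $t$ along Palais--Smale sequences, so $\widetilde F_\eps$ satisfies the Palais--Smale condition.

Let $c_\eps$ be the supremum, over all paths from $(-L,z_0)$ to $(L,z_0)$, of the minimum of $\widetilde F_\eps$ on the path. The straight path gives $c_\eps\ge c-o(1)$. Every path meets $\Sigma$, because $\partial_t\cG$ has opposite signs at its ends. So \eqref{eq:PS} gives $c_\eps\le c+o(1)$. The values of $\widetilde F_\eps$ at the ends converge to $\cG(\pm L,z_0)>c$. The mountain pass theorem, applied to $-\widetilde F_\eps$ on the complete manifold $\rr\times N$, gives a critical point of $\widetilde F_\eps$ at level $c_\eps$. By \eqref{eq:PS} and the choice of $L$, this point lies in $\{|t|<L\}$, where $\widetilde F_\eps=F_\eps$.
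\end{proof}

\section{Proof of the theorems}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{th:dual}]
Let $\ue$ be given by Proposition \ref{pr:dual}. Testing \eqref{eq:eps} with $\ue^\pm\ne0$ gives $\|\ue^\pm\|_h^2=\|\ue^\pm\|_q^q$. By the Sobolev and H\"older inequalities, these quantities stay away from $0$, and
$$\|\ue^\pm\|_h^2\le\|\ue^\pm\|_{\crit}^{\crit}+o(1).$$
Since $\|\ue^-\|_1\to0$, the family blows up and $\ue^-\rightharpoonup0$ in $H_1^2(M)$. By the definition of $\mu_h$ and by \eqref{eq:HV},
$$\mu_h\|\ue^+\|_{\crit}^2\le\|\ue^+\|_h^2,\qquad\mu_\star\|\ue^-\|_{\crit}^2\le\|\ue^-\|_h^2+o(1).$$
Hence $\|\ue^+\|_h^2\ge\mu_h^{n/2}-o(1)$ and $\|\ue^-\|_h^2\ge\mu_\star^{n/2}-o(1)$. The sum tends to $\mu_h^{n/2}+\mu_\star^{n/2}$, so all these inequalities are asymptotic equalities.

Thus $\ue^+$ is minimizing for $\mu_h$. If $\mu_h<\mu_\star$, it converges along subsequences to ground states. The functions $\ue^-\ge0$ tend weakly to $0$, while $\|\nabla\ue^-\|_2^2$ and $\|\ue^-\|_{\crit}^{\crit}$ both tend to $\mu_\star^{n/2}$. By concentration-compactness \cite{Lions}, along a subsequence they concentrate at one point, and $\ue^-=B_\eps+o(1)$ in $H_1^2(M)$ for some bubble $B_\eps$.
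\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weyl}]
Let $\kappa_n$ be as in Proposition \ref{pr:kappa}. Fix a frame $\omega$ at $\xi_0$, and let $V$ be the profile which that proposition associates with $\cW^\omega$. By \eqref{hyp:weyl},
$$\Phi(\omega,\mathrm{Id})\ge\frac12\big(h-c_n\Scal_g+\kappa_n|\Weyl_g|_g\big)(\xi_0)\int_{\rn}V^2dx>0.$$
Lemma \ref{lem:mp} and Proposition \ref{pr:red} give a solution $\ue=U+\phi$ to \eqref{eq:eps} for all small $\eps$. This family is bounded in $H_1^2(M)$ and tends to $0$ in $L^2(M)$. Moreover, $\|\ue^\pm\|_{\crit}\to\|V^\pm\|_{\crit}>0$, because these norms are M\"obius invariant. So $\ue$ changes sign and blows up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The operator $\Delta_g+c_n\Scal_g$ is coercive. If $n\le9$ or $g$ is locally conformally flat, Theorem \ref{th:dual} applies. Otherwise $n\ge10$ and $\Weyl_g(\xi_0)\ne0$ at some point $\xi_0$. Then \eqref{hyp:weyl} holds, and Theorem \ref{th:weyl} applies.
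\end{proof}

\section{Error estimate}\label{sec:err}

We keep the notation of Section \ref{sec:fin}.

\begin{lemma}\label{lem:err}
We have $\|J'_\eps(U)\|\le C\eps$, and $\|J''_\eps(U)TZ\|\le C\eps\|\nabla Z\|_2$ for all $Z\in\cK(V_k)$.
\end{lemma}

\begin{proof}
We may assume that $\|\nabla Z\|_2=1$, so that $Z$ is bounded in $\mathcal X$. Let
$$\mathcal Lv:=-\partial_i\big(\alpha^{ij}(\delta x)\partial_jv\big)+\delta^2\beta(\delta x)v.$$
For $\phi\in H_1^2(M)$, the change of variables behind \eqref{eq:resc} gives
$$\delta^\nu\langle J'_\eps(U),\phi\rangle=\int R_1\widetilde\phi\,dx,\qquad\delta^\nu\langle J''_\eps(U)TZ,\phi\rangle=\int R_2\widetilde\phi\,dx,$$
where the functions
$$R_1:=\mathcal L\bar V_k-m(\delta x)|\bar V_k|^{q-2}\bar V_k,\qquad R_2:=\mathcal L\bar Z-(q-1)m(\delta x)|\bar V_k|^{q-2}\bar Z$$
are supported in $B_{\rho/\delta}$. We claim that
\begin{equation}\label{eq:pt}
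|R_1(x)|+|R_2(x)|\le C\eps(1+|x|)^{2-n}.
\end{equation}
Where $\chi(\delta\,\cdot)$ is not locally equal to $1$, the norm $|x|$ is comparable to $\delta^{-1}$. There, by \eqref{eq:decay}, every term is $O(|x|^{-n})=O(\delta^2|x|^{2-n})$. Elsewhere, we subtract the equations satisfied by $V_k$ and $Z$. For $v\in\{V_k,Z\}$, estimates \eqref{eq:decay} and \eqref{eq:coef} give
$$|\mathcal Lv-\Delta_{\Eucl}v|\le C\delta^2(1+|x|)^{2-n}.$$
Since $V_k$ is bounded and $|V_k|^{q-2}\le C(1+|x|)^{-3}$, we also have
$$\big|m(\delta x)|V_k|^{q-2}-|V_k|^{\crit-2}\big|\le C\eps.$$
This proves \eqref{eq:pt}. Because $n\ge7$, the function $(1+|x|)^{2-n}$ belongs to $L^{r_0}(\rn)$. The lemma follows from H\"older's inequality and the bound $\|\widetilde\phi\|_{\crit}\le C\|\phi\|$.
\end{proof}

\end{document}
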